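\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE Generic Convergence to Optimal Networks\\[2mm]
in a PDE System for Biological Network Formation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The Hu--Cai model of biological transport networks is the gradient flow of a non-convex energy which, without diffusion, has a continuum of non-optimal steady states. We prove that in two space dimensions the flow nevertheless finds the global infimum. For every relaxation exponent $1/2\le\gamma\le1$, every source and every initial conductance in a dense $G_\delta$ subset of $L^2$, the energy tends to this infimum in the joint limit of small diffusivity and large time. For $\gamma=1$ the pressure converges to the solution of the elastic-plastic torsion problem, which confirms a selection principle proposed by Haskovec, Markowich, Perthame and Schlottbom. For $\gamma<1$ the entire flux concentrates on a set of vanishing area.

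The proof rests on a local approximation of the system by ordinary differential equations, uniform in the diffusivity. The same tool gives, for all $\gamma\ge1/2$, strong compactness of the conductance in the vanishing diffusion limit and a description of the limit.

\medskip
\noindent{\bf Math. Class. No.:} 35B40; 35B25; 35K55; 92C42

\section{Introduction}

Hu and Cai \cite{HC} proposed that transport networks such as leaf veins and blood vessels arise from a local adaptation rule. The continuum version of their model, as studied in \cite{HMP,HMPS}, couples a pressure $p$ and a conductance vector $m$ through
\begin{align}
-\nabla\cdot[(I+m\otimes m)\nabla p]&=S,\label{eq1}\\
\partial_tm-D^2\Delta m-c^2(m\cdot\nabla p)\nabla p+|m|^{2(\gamma-1)}m&=0.\label{eq2}
\end{align}
We work in a smooth bounded domain $\Omega\subset\R^2$, with $m=0$ and $p=0$ on $\partial\Omega$. The source $S\in L^2(\Omega)$ does not depend on time, and $D>0$, $c>0$, $\gamma\ge1/2$. The values $\gamma=1$ and $\gamma=1/2$ are associated with leaf venation and with blood vessels. For $\gamma=1/2$ the last term of \eqref{eq2} is understood as an element of $\partial\psi(m)$, where $\psi(m):=|m|^{2\gamma}/(2\gamma)$.

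The system is the formal $L^2$-gradient flow of
\begin{equation}\label{energy}
\E_D(m):=\frac12\int_\Omega\Big(D^2|\nabla m|^2+\frac{|m|^{2\gamma}}{\gamma}+c^2(m\cdot\nabla p)^2+c^2|\nabla p|^2\Big)\dd x ,
\end{equation}
where $p=p[m]$ solves \eqref{eq1}. The idea behind the model is that local adaptation optimizes this global cost. Monotonicity of the energy does not settle the matter, because $\E_D$ is not convex and, for $D=0$, has continua of critical points. The following is known.
\begin{itemize}
\item Global weak solutions exist for $D>0$ and $\gamma\ge1/2$ \cite{HMP,HMPS}. For their regularity see \cite{LX,Xu}, and for boundedness and stability in the plane see \cite{CLX}.
\item The limit $D\to0$ and the nonlinear stability of steady states were analyzed in one space dimension \cite{HMP,HMPS}.
\item For $\gamma=1$ and $D=0$, a heuristic stability argument in \cite[Section 4.2]{HMPS} singles out the steady states whose pressure solves a gradient-constrained variational problem. For $\gamma<1$, the simulations in \cite{HMPS} show sparse networks when $D$ is small.
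\item Mesoscopic and tensor versions of the model have convex energies for $\gamma\ge1$ \cite{BHMR,HMPi}. For a related scalar model, convergence to the optimal transport density was conjectured in \cite{FCP}.
\end{itemize}
To our knowledge, neither the long-time behavior for small $D$ nor the limit $D\to0$ has been determined for \eqref{eq1}--\eqref{eq2} in more than one dimension. In this paper we prove the following results in the plane.
\begin{itemize}
\item For $1/2\le\gamma\le1$ and generic initial data, the energy converges to its global infimum as $D\to0$ and $t\to\infty$ (Section \ref{S2}, with the proof in Section \ref{S4}). This gives the selection principle of \cite{HMPS} for $\gamma=1$, and concentration of the flux for $\gamma<1$.
\item On most small discs the solution follows an explicit family of ODEs, uniformly in $D$ (Section \ref{S3}).
\item For all $\gamma\ge1/2$ the conductance develops no oscillations as $D\to0$, and the limit solves a relaxed form of the system with $D=0$ (Section \ref{S5}).
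\end{itemize}

The mechanism is as follows. A thin, strongly conducting vein keeps its direction and grows at a rate given by the squared pressure gradient along it. Since $\|m\|_{L^2}^2$ grows at most linearly in time, this gradient must be subcritical on average. By convex duality, this is the condition for global optimality. The difficulty is that $\nabla p$ is only bounded in $L^2$, so that small-scale instabilities might destroy the veins. The local approximation shows that on most of the domain they do not.

Deducing optimality from the growth of a small seed is an idea known from Physarum dynamics on graphs \cite{BMV} and from particle gradient flows \cite{CB}. The local approximation uses laminates and the div-curl argument of Murat and Tartar \cite{Tartar}, in the spirit of Lions' analysis of the propagation of oscillations \cite{Lions}.

\subsection{Scaling and weak solutions}\label{S11}
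Replacing $p$, $S$ by $cp$, $cS$ reduces the problem to $c=1$ without changing the energy. We keep $c$ in the statements of Section \ref{S2} and set $c=1$ everywhere else. We abbreviate
\[
w:=m\cdot\nabla p,\qquad j:=\nabla p+wm,\qquad F:=w\nabla p .
\]
A \emph{weak solution} is understood as in \cite[Theorem 1]{HMPS}: $m\in L^\infty(0,\infty;H_0^1)$, $\partial_tm\in L^2((0,\infty)\times\Omega)$, $p\in L^\infty(0,\infty;H^1_0)$, $w\in L^\infty(0,\infty;L^2)$, the equations hold in distributions, and
\begin{equation}\label{enineq}
\E_D(m(t))+\int_0^t\|\partial_tm\|^2\dd s\le\E_D(m(0)).
\end{equation}
That theorem provides a weak solution for every $m(0)\in H^1_0(\Omega)^2$.

For $m\in H^1_0$, test functions are dense in $\{P\in H_0^1:\ m\cdot\nabla P\in L^2\}$. To see this, truncate $P$, cut off near $\partial\Omega$ using Hardy's inequality, and mollify using the commutator lemma of \cite{DL}. So \eqref{eq1} may be tested with any such $P$. In particular,
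\begin{equation}\label{pbound}
\|\nabla p\|^2+\|w\|^2=\int_\Omega Sp\dd x\le C_S:=\|S\|_{H^{-1}}^2 .
\end{equation}
Next, test \eqref{eq2} with $\chi m/\max(1,|m|/N)$, where $\chi\in C^1(\overline\Omega)$, and let $N\to\infty$. Since $F\cdot m=w^2\in L^1$, we obtain
\begin{equation}\label{L2}
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega\chi|m|^2+D^2\int_\Omega\nabla m:\nabla(\chi m)+\int_\Omega\chi|m|^{2\gamma}=\int_\Omega\chi w^2 .
\end{equation}
Taking $\chi=1$ gives $\|m(t)\|^2\le\|m(0)\|^2+2C_St$.

We call a weak solution \emph{dissipative} if $t\mapsto\E_D(m(t))$ is nonincreasing outside a null set.

\begin{remark}
The solutions constructed in \cite{HMP,HMPS} are dissipative. They are limits of solutions of a mollified system, with $m$ converging in $C([0,T];L^2)$ and $(m,p)$ converging weakly in $L^2(0,T;H^1_0)$. The approximations have the nonincreasing energy $\frac12\int(D^2|\nabla m|^2+2\psi(m)+Sp)$. Both they and the limit satisfy \eqref{L2} with $\chi=1$ and right-hand side $\int(Sp-|\nabla p|^2)$. Hence $\int_0^T(D^2\|\nabla m\|^2+\|\nabla p\|^2)\dd t$ passes to the limit. So the weak convergence is strong, and the energies converge in $L^1(0,T)$.
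\end{remark}

\begin{convention}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $C$ for constants that may change from line to line. Functions are extended by zero outside $\Omega$. We fix a radial function $\varphi$ with $\int\varphi=1$ that is the square of a function in $C_c^\infty(B_1)$, and set $\varphi_r:=r^{-2}\varphi(\cdot/r)$ and $f_r:=\varphi_r*f$. Once a point $x$ and a radius $r$ are fixed, $\av f:=f_r(x)$.
\end{convention}

\section{Long-time behavior for $1/2\le\gamma\le1$}\label{S2}

For $\gamma=1$, let $p_*$ be the unique maximizer in
\[
\E_*:=c^2\max\Big\{\int_\Omega\Big(SP-\frac{|\nabla P|^2}2\Big)\dd x:\ P\in H_0^1(\Omega),\ c|\nabla P|\le1\Big\}.
\]
This is the elastic-plastic torsion problem considered in \cite[Section 4.2]{HMPS}. For $\gamma<1$ we set $\E_*:=0$. In both cases $\E_D(m)\ge\E_*$ for all $m$ and $D$. For $\gamma=1$ this follows by testing \eqref{eq1} with $p$ and with $p_*$, which gives
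\begin{equation}\label{gap}
2(\E_D(m)-\E_*)=D^2\|\nabla m\|^2+\int_\Omega\big(|m|^2-c^2(m\cdot\nabla p_*)^2\big)+c^2\|\nabla(p-p_*)\|^2+c^2\|m\cdot\nabla(p-p_*)\|^2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $S\in L^2(\Omega)$, $c>0$ and $1/2\le\gamma\le1$. Let $q=2$ if $\gamma=1$, and let $2\le q<\infty$ be arbitrary if $\gamma<1$. There is a dense $G_\delta$ set $\mathcal G\subset L^q(\Omega)^2$ with the following property. For every $m^0\in\mathcal G$ and $\alpha>0$ there exists $\rho>0$ such that every dissipative solution with $D<\rho$ and $\|m(0)-m^0\|<\rho$ satisfies
\begin{equation}\label{opt}
\E_*\le\E_D(m(t))\le\E_*+\alpha\qquad\text{for almost all }t>1/\rho .
\end{equation}
For each fixed $\alpha$, such a $\rho$ exists for all $m^0$ in an open dense subset of $L^q(\Omega)^2$.
\end{theorem}

No relation between $D$ and $t$ is imposed, so one may let $t\to\infty$ first and $D\to0$ afterwards, or the other way round. Uniqueness of solutions is not needed. The next two corollaries describe the states that are reached. In both, $m^0\in\mathcal G$, $\alpha\le1$, and $m$, $t$ are as in \eqref{opt}.

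\begin{cor}[Selection for $\gamma=1$]\label{cor1}
If $\gamma=1$, then
\[
\|\nabla(p-p_*)\|^2+\int_\Omega|m|^2\big(1-c^2|\nabla p_*|^2\big)\dd x+\big\|j-(1+|m|^2)\nabla p_*\big\|_{L^1}^2\le C\alpha ,
\]
where $C$ depends only on $\Omega$, $S$ and $c$.
\end{cor}

\begin{proof}
The first two terms are bounded by \eqref{gap}. For the third, write
\[
j-(1+|m|^2)\nabla p_*=\nabla(p-p_*)+\big(m\cdot\nabla(p-p_*)\big)m+\big[(m\cdot\nabla p_*)m-|m|^2\nabla p_*\big].
\]
The bracket has length $|m|\big(|m|^2|\nabla p_*|^2-(m\cdot\nabla p_*)^2\big)^{1/2}$. We conclude with the Cauchy--Schwarz inequality, \eqref{gap} and $\|m\|^2\le2\E_*+2$.
\end{proof}

Thus $|m|^2$ is asymptotically a Lagrange multiplier $\mu$ for the system proposed in \cite{HMPS},
\[
-\nabla\cdot[(1+\mu)\nabla p_*]=S,\qquad c|\nabla p_*|\le1,\qquad\mu\,(1-c^2|\nabla p_*|^2)=0 .
\]

\begin{cor}[Network formation for $\gamma<1$]\label{cor2}
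If $1/2\le\gamma<1$, then the set $\mathcal N:=\{x:|m(t,x)|>1\}$ satisfies $|\mathcal N|\le2\alpha$ and
\[
\Big|\int_{\mathcal N}j\cdot\nabla P\dd x-\int_\Omega SP\dd x\Big|\le\frac{2\sqrt\alpha}{c}\,\|\nabla P\|\qquad\text{for all }P\in C_c^\infty(\Omega).
\]
\end{cor}

\begin{proof}
We have $\int|m|^{2\gamma}\le2\alpha$ and $\int_{\Omega\setminus\mathcal N}|j|^2\le2(\|\nabla p\|^2+\|w\|^2)\le4\alpha/c^2$.
\end{proof}

So a set of vanishing area carries the entire flux. For $\gamma>1$ this cannot happen with bounded energy, since $j$ is then bounded in $L^{2\gamma/(\gamma+1)}$ and hence equi-integrable.

\begin{remark}
Some restriction on the data is necessary, since $m\equiv0$ is always a solution. It is not optimal if $\gamma<1$ and $S\ne0$, or if $\gamma=1$ and $c\|\nabla p[0]\|_\infty>1$. The perturbations used to prove density are thin veins, which are small in $L^q$ but large in $L^\infty$ and $H^1$. We make no claim of genericity in the latter norms, or about the branching geometry of $\mathcal N$. The analogues of Theorem \ref{thm:main} for $\gamma>1$ and for three dimensions are not covered by our proof.
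\end{remark}

\section{Local analysis for small $D$}\label{S3}
In this section $\gamma\ge1/2$ is arbitrary. Given $x$ and $r$ with $B_{2r}(x)\subset\Omega$, we set
\[
\Theta:=\frac1{|B_{2r}|}\int_{B_{2r}(x)}\big(1+|\nabla p|^2+w^2+S^2\big).
\]

\subsection{Affine approximation of the pressure}
The following estimates do not depend on the size of $m$. The first is the Hilbert space case of Dorronsoro's theorem \cite{Dor}. The second is the only step of the local analysis that is specific to two dimensions.

\begin{lemma}\label{lem:affine}
Let $p=p[m]$, $\ell(x'):=\av p+\av{\nabla p}\cdot(x'-x)$ and $\beta(x,r):=r^{-2}\|p-\ell\|_{L^2(B_{2r}(x))}$. For every $r_0>0$,
\begin{equation}\label{dor}
\sum_{i\ge0}\int_{\R^2}\beta(x,2^{-i}r_0)^2\dd x\le C\|\nabla p\|^2 .
\end{equation}
If $B_{2r}(x)\subset\Omega$ and $0<\lambda<1/2$, then
\begin{equation}\label{sup}
\frac1r\sup_{B_r(x)}|p-\ell|\le C\big(|\log\lambda|^{-1/2}+r\big)\Theta^{1/2}+\frac{\beta(x,r)}\lambda .
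\end{equation}
The constants are absolute.
\end{lemma}

\begin{proof}
Since $\hat\varphi$ is a Schwartz function with $\hat\varphi(\omega)=1+O(|\omega|^2)$, Plancherel's theorem gives
\begin{align*}
\int\beta(x,r)^2\dd x&=\frac C{r^2}\int|\hat p(\omega)|^2\int_{|b|<2}\big|e^{irb\cdot\omega}-\hat\varphi(r\omega)(1+irb\cdot\omega)\big|^2\dd b\dd\omega\\
&\le C\int|\omega|^2|\hat p(\omega)|^2\min\big(r|\omega|,(r|\omega|)^{-1}\big)^2\dd\omega .
\end{align*}
Summation over dyadic radii proves \eqref{dor}.

Let $x'\in B_r(x)$. We use Lebesgue's oscillation argument. For almost every $s$,
\[
\Big(\operatorname*{osc}_{\partial B_s(x')}p\Big)^2\le Cs\int_{\partial B_s(x')}|\nabla p|^2 .
\]
Integrating against $\mathrm ds/s$, we find $s\in(\lambda r,r)$ for which this oscillation is at most $Cr|\log\lambda|^{-1/2}\Theta^{1/2}$. For $N\ge\max_{\partial B_s(x')}p$, testing \eqref{eq1} with $(p-N)_+1_{B_s(x')}$ gives
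\[
\int_{B_s(x')}|\nabla(p-N)_+|^2\le\int_{B_s(x')}S(p-N)_+ .
\]
Stampacchia's iteration yields $\sup_{B_s(x')}p\le\max_{\partial B_s(x')}p+Cs\|S\|_{L^2(B_s(x'))}$, and the same applies to $-p$. Therefore
\[
\operatorname*{osc}_{B_{\lambda r}(x')}(p-\ell)\le Cr\big(|\log\lambda|^{-1/2}+r+\lambda\big)\Theta^{1/2}.
\]
The mean of $|p-\ell|$ over $B_{\lambda r}(x')$ is at most $r\beta/\lambda$, and \eqref{sup} follows.
\end{proof}

\subsection{The dynamics of a laminate}
Fix an orthonormal basis $(e,\xi)$ of $\R^2$. In a medium layered orthogonally to $\xi$, all layers have the same tangential pressure gradient $\tau$ and the same normal flux $J$. In a layer with conductance $M=ue+s\xi$, the pressure gradient $g$ is therefore determined by
\[
e\cdot g=\tau,\qquad\xi\cdot\big(g+(M\cdot g)M\big)=J .
\]
Explicitly,
\begin{equation}\label{lam}
g=\tau e+g_\xi\,\xi,\qquad g_\xi=\frac{J-su\tau}{1+s^2},\qquad\bar w:=M\cdot g=\frac{sJ+u\tau}{1+s^2}.
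\end{equation}
Given $\tau,J\in L^2(0,T)$, we let each layer evolve by
\begin{equation}\label{ode}
\partial_tM+\partial\psi(M)\ni\bar w\,g .
\end{equation}
The right-hand side is locally Lipschitz in $M$, with a constant proportional to $\tau^2+J^2\in L^1(0,T)$. Moreover,
\[
\partial_t|M|^2\le2\bar w^2\le4(J^2+\tau^2|M|^2).
\]
Since $\partial\psi$ is maximal monotone, \eqref{ode} has a unique absolutely continuous solution on $[0,T]$ for every initial value \cite{Brezis}. By Gronwall's lemma, its size and its Lipschitz constant with respect to the initial value are bounded in terms of $|M(0)|$ and $\int_0^T(\tau^2+J^2)\dd t$.

\subsection{Local approximation of solutions}

\begin{proposition}\label{prop:local}
Let $U\subset\Omega$ be open, $a\in L^2(\Omega)^2$, and let $Z:\R\to\R^2$ be Lipschitz and $1$-periodic. Let $m_k$ be weak solutions with diffusivities $D_k$. Assume that $\eps_k\to0$, $D_k/\eps_k\to0$, $\|a\|+\|m_k(0)\|\le R$, and
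\[
m_k(0)-a-Z(x\cdot\xi/\eps_k)\to0\qquad\text{in }L^2(U).
\]
Fix $T\ge1$, $K\ge1$ and $\delta\in(0,1]$. There is a finite set $\mathcal R\subset(0,\delta]$ such that, for every large $k$, one can find $r\in\mathcal R$ and a measurable set $G\subset U$ with
\[
|U\setminus G|\le C_0T^2/K+\delta,\qquad C_0=C_0(\Omega,S,R),
\]
and with the following property. For $x\in G$, put $\tau:=\av{e\cdot\nabla p_k}$ and $J:=\av{\xi\cdot j_k}$, and let $M(t,y)$ solve \eqref{ode} with $M(0,y)=a(x)+Z(y)$. Then $B_{4r}(x)\subset U$,
\begin{equation}\label{bounds}
|a(x)|^2\le K,\qquad\sup_{t\le T}\av{|m_k|^2}\le C_1K,\qquad\int_0^T(\tau^2+J^2)\dd t\le C_1K^2
\end{equation}
with an absolute constant $C_1\ge1$, and
\begin{equation}\label{close}
\sup_{t\le T}\av{|m_k-M|^2}+\int_0^T\av{|\nabla p_k-g|^2+(w_k-\bar w)^2}\dd t\le\delta .
\end{equation}
Inside the brackets, $M$, $g$ and $\bar w$ are evaluated at $y=x'\cdot\xi/\eps_k$, where $x'$ is the integration variable.
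\end{proposition}

\begin{proof}
We drop the index $k$ and consider radii with $D\le\eps\le r$.

\emph{Step 1: Points with bounded averages.} For $x$ with $B_{4r}(x)\subset U$, define
\[
H(x):=|a(x)|^2+\sup_{t\le T}\frac1{|B_{2r}|}\int_{B_{2r}(x)}|m|^2+\int_0^T\Theta\dd t .
\]
Use \eqref{L2} with $\chi$ the square of a cutoff between $B_{2r}(x)$ and $B_{4r}(x)$. This bounds the supremum by $C$ times the mean over $B_{4r}(x)$ of
\[
|m(0)|^2+\int_0^T\big(w^2+D^2r^{-2}|m|^2\big)\dd t .
\]
Integration in $x$ gives $\int H\dd x\le C_0T^2$. Hence $H\le K$ outside a set of measure at most $C_0T^2/K$.

Fix a point with $H(x)\le K$. Then $\tau^2\le C\Theta$ and $J^2\le CK\Theta$, which proves \eqref{bounds}. Below, $C_*$ denotes constants depending only on $T$, $K$ and $Z$. With $\bar\jmath:=g+\bar wM$, we have
\[
|M|+|\partial_yM|\le C_*,\qquad|g|+|\bar w|+|\bar\jmath|\le C_*\Theta^{1/2},\qquad r^{-2}\int_{B_r(x)}|j|\le C_*\Theta^{1/2}.
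\]

\emph{Step 2: A differential inequality.} Put $n:=m-M$, $z:=\nabla p-g$ and $v:=w-\bar w$. Then $v=n\cdot g+m\cdot z$ and $j-\bar\jmath=z+vm+\bar wn$, so that
\[
(j-\bar\jmath)\cdot z=|z|^2+v^2-v\,n\cdot g+\bar w\,n\cdot z\ge\tfrac12(|z|^2+v^2)-\tfrac12(|g|^2+\bar w^2)|n|^2 .
\]
Moreover, $F-\bar wg=v\nabla p+\bar wz$ and $n\cdot\nabla p=v-M\cdot z$. Therefore
\[
n\cdot(F-\bar wg)=v^2-v\,M\cdot z+\bar w\,n\cdot z\le(1+|M|)(|z|^2+v^2)+\bar w^2|n|^2 .
\]
The coefficients in these two inequalities do not involve $m$. Combining them, with the constant $A:=2(2+\sup|M|)\le C_*$, gives
\[
n\cdot(F-\bar wg)+|z|^2+v^2\le A\,(j-\bar\jmath)\cdot z+C_*\Theta|n|^2 .
\]
We subtract \eqref{ode} from \eqref{eq2} and test with $\varphi_r(\cdot-x)\,n$, which is allowed by \eqref{L2}. The relaxation terms have a favorable sign because $\partial\psi$ is monotone. Since $|\nabla\varphi|^2\le C\varphi$, Young's inequality bounds the diffusion term by
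\[
CD^2\Big(\av{|\nabla M|^2}+r^{-4}\int_{B_r(x)}|n|^2\Big)\le C_*D^2/\eps^2 .
\]
Consequently,
\begin{equation}\label{gron}
\frac12\frac{\mathrm d}{\mathrm dt}\av{|n|^2}+\av{|z|^2+v^2}\le C_*\Theta\av{|n|^2}+C_*\big|\av{(j-\bar\jmath)\cdot z}\big|+C_*D^2/\eps^2 .
\end{equation}

\emph{Step 3: The div-curl term.} Let $\tilde p:=p-\ell$, with $\ell$ from Lemma \ref{lem:affine}, and write $\nabla\ell=\tau e+b\xi$. Since $\xi\cdot\bar\jmath=J$,
\[
\av{(j-\bar\jmath)\cdot z}=\av{(j-\bar\jmath)\cdot\nabla\tilde p}+\av{(\xi\cdot j-J)(b-g_\xi)}.
\]
The field $\bar\jmath$ depends only on $x'\cdot\xi$ and has constant $\xi$-component, so it is divergence free. Also $-\nabla\cdot j=S$. Integration by parts therefore gives
\[
\big|\av{(j-\bar\jmath)\cdot\nabla\tilde p}\big|\le C_*\Theta^{1/2}\,r^{-1}\sup_{B_r(x)}|\tilde p| .
\]
In the second term, $\av{\xi\cdot j-J}=0$ by the choice of $J$. So we may replace $b$ by the mean of $g_\xi$ over a period. The difference between this mean and $g_\xi$ is $\partial_y\Gamma$ for a periodic function $\Gamma$ with $|\Gamma|\le C_*\Theta^{1/2}$. The second term thus equals
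\[
\av{(j-J\xi)\cdot\nabla[\eps\Gamma(x'\cdot\xi/\eps)]},
\]
and another integration by parts bounds it by $C_*\Theta\,\eps/r$.

We now use \eqref{sup}, the bound $\int_0^T\Theta\dd t\le K$ and Gronwall's lemma in \eqref{gron}. For every $\lambda\in(0,1/2)$, the left-hand side of \eqref{close} is at most
\begin{equation}\label{total}
C_*\Big[|\log\lambda|^{-1/2}+r+\frac\eps r+\frac{D^2}{\eps^2}+\av{|n(0)|^2}+\frac1\lambda\Big(\int_0^T\beta(x,r)^2\dd t\Big)^{1/2}\Big].
\end{equation}

\emph{Step 4: Choice of the radius.} Choose $\lambda$, and then $\delta'>0$, so that
\[
C_*\big(|\log\lambda|^{-1/2}+\delta'+\sqrt{\delta'}/\lambda\big)\le\delta/2 .
\]
Choose $r_0\le\delta$ so small that $C_*r_0\le\delta/4$, that the points of $U$ within distance $4r_0$ of $\partial U$ have measure at most $\delta/3$, and that
\[
\int_{\R^2}\av{|a-a(x)|^2}\dd x\le\delta\delta'/12\qquad\text{for all }r\le r_0 .
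\]
Let $\mathcal R:=\{2^{-i}r_0:0\le i<L\}$. By \eqref{dor} and \eqref{pbound}, for each $k$ some $r\in\mathcal R$ satisfies
\[
\int_0^T\!\int\beta(x,r)^2\dd x\dd t\le CC_ST/L .
\]
We fix $L$ so that this is at most $\delta\delta'/3$.

For large $k$, the assumption on the initial data and Chebyshev's inequality show that $\av{|n(0)|^2}\le\delta'$ and $\int_0^T\beta^2\dd t\le\delta'$ outside a further set of measure at most $2\delta/3$. Also $C_*(\eps/r+D^2/\eps^2)\le\delta/4$ for large $k$, because $\mathcal R$ is finite. At all remaining points, which form the set $G$, the quantity \eqref{total} is at most $\delta$.
\end{proof}

\section{Growth of thin veins for $1/2\le\gamma\le1$}\label{S4}
We set $\kappa:=1$ if $\gamma=1$ and $\kappa:=0$ if $\gamma<1$. The proof of Theorem \ref{thm:main} uses two more lemmas. The first shows that a strongly conducting layer grows at essentially the rate $\tau^2-\kappa$, however $\tau$ and $J$ depend on time.

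\begin{lemma}\label{lem:vein}
Let $K_1\ge1$ and $\int_0^T(\tau^2+J^2)\dd t\le K_1$. Put $u_*:=4K_1$ if $\gamma=1$ and $u_*:=4K_1+(2T)^{1/(2-2\gamma)}$ if $\gamma<1$, and let $\Lambda:=8u_*\exp(\kappa T)$. If $M=ue+s\xi$ solves \eqref{ode} with $u(0)\ge\Lambda/2$ and $s(0)^2\le K_1$, then
\[
\log u(T)\ge\log\frac\Lambda2+\int_0^T\tau^2\dd t-\kappa T-2 .
\]
\end{lemma}

\begin{proof}
As long as $u\ge u_*$, \eqref{lam} gives
\begin{equation}\label{logu}
\partial_t\log u=\frac{\tau^2}{1+s^2}+\frac{sJ\tau}{u(1+s^2)}-|M|^{2\gamma-2}.
\end{equation}
The time integral of the second term is at most $K_1/(4u_*)\le1/16$ in absolute value. That of $|M|^{2\gamma-2}$ is at most $\kappa T+1/2$. Hence $u\ge\frac\Lambda2\exp(-\kappa T-\frac9{16})>u_*$, and by continuity $u>u_*$ on all of $[0,T]$.

For the normal component, put $X:=su\tau/(1+s^2)$. Then
\[
\frac12\partial_ts^2\le s\bar wg_\xi=\frac{s^2J^2}{(1+s^2)^2}+\frac{1-s^2}{1+s^2}\,XJ-X^2\le J^2-\frac{X^2}2 .
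\]
Thus $s(t)^2+\int_0^tX^2\le3K_1$, and
\[
\int_0^T\Big(\tau^2-\frac{\tau^2}{1+s^2}\Big)\dd t=\int_0^T\frac{(1+s^2)X^2}{u^2}\dd t\le\frac{12K_1^2}{u_*^2}\le\frac34 .
\]
Integration of \eqref{logu} gives the claim.
\end{proof}

The second lemma tells us in which directions to place the veins. It is a variant of the penalty method of \cite{HMPS}.

\begin{lemma}\label{lem:dual}
For every $\alpha>0$ there is a field $\sigma=\sum_i\sigma_ie_i1_{Q_i}$, with finitely many disjoint open squares $Q_i\subset\Omega$, unit vectors $e_i$ and numbers $\sigma_i>0$, such that every $P\in H_0^1(\Omega)$ with $\|\nabla P\|^2\le C_S$ satisfies
\[
\int_\Omega\Big(SP-\frac\kappa2|\nabla P|^2\Big)\le\E_*+\alpha+\int_\Omega\big(\sigma\cdot\nabla P-\kappa|\sigma|\big).
\]
\end{lemma}

\begin{proof}
Such step fields are dense in $L^2(\Omega)^2$. So it suffices to find $\sigma\in L^2(\Omega)^2$ for which the inequality holds with $\alpha/2$. For $\gamma<1$, take $\sigma=\nabla p[0]$.

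For $\gamma=1$ and $N>0$, let $P_N\in H_0^1$ maximize
\[
\int_\Omega\Big(SP-\frac12|\nabla P|^2-\frac N2(|\nabla P|-1)_+^2\Big),
\]
and put $\sigma:=N(|\nabla P_N|-1)_+\nabla P_N/|\nabla P_N|$. The Euler--Lagrange equation reads $\int SP=\int(\nabla P_N+\sigma)\cdot\nabla P$. Since $|\sigma|\le\sigma\cdot\nabla P_N$, we obtain for every $P$
\[
\int_\Omega\Big(SP-\frac{|\nabla P|^2}2-\sigma\cdot\nabla P+|\sigma|\Big)\le\int_\Omega\Big(\frac{|\nabla P_N|^2}2+\sigma\cdot\nabla P_N\Big)=\int_\Omega\Big(SP_N-\frac{|\nabla P_N|^2}2\Big).
\]
Comparison with $P=0$ shows that $P_N$ is bounded in $H^1_0$, and that its weak limit points as $N\to\infty$ satisfy $|\nabla P|\le1$. Hence the right-hand side is at most $\E_*+\alpha/2$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal O_\alpha$ be the set of $m^0\in L^q(\Omega)^2$ for which \eqref{opt} holds with some $\rho>0$. This set is open, as one sees by halving $\rho$. We show that $\mathcal O_{2\alpha}$ is dense for every $\alpha>0$. By Baire's theorem, $\mathcal G:=\bigcap_{N\ge1}\mathcal O_{1/N}$ then has the required properties.

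\emph{Step 1: The perturbed data.} Fix $a\in L^q(\Omega)^2$ and $\eta\in(0,1)$, and take $\sigma$ from Lemma \ref{lem:dual}. The time $T\ge3$ will be chosen at the end. In this proof the constants $C$ are independent of $T$ and $k$.

Put $K:=T^3$ and $K_1:=C_1K^2$, take $\Lambda$ from Lemma \ref{lem:vein}, and let $\theta:=(\eta/\Lambda)^q$. If $\gamma=1$ then $q=2$, and if $\gamma<1$ then $\Lambda$ is bounded by a power of $T$. In both cases,
\begin{equation}\label{seed}
\log\frac1{\theta\Lambda^2}=q\log\frac1\eta+(q-2)\log\Lambda\le C\log T .
\end{equation}
Let $\zeta:\R\to[0,1]$ be Lipschitz and $1$-periodic. We require that, in each period, it equals $1$ on an interval of length $\theta$ and vanishes outside an interval of length $2\theta$. With $\xi_i:=e_i^\perp$, define
\[
m^0_\eps:=a+\Lambda\sum_i1_{Q_i}\,\zeta(x\cdot\xi_i/\eps)\,e_i .
\]
Then $\limsup_{\eps\to0}\|m^0_\eps-a\|_{L^q}^q\le2|\Omega|\eta^q$. It therefore suffices to show that $m^0_\eps\in\mathcal O_{2\alpha}$ for all small $\eps$.

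Suppose this fails along a sequence $\eps_k\to0$. Then there are dissipative solutions $m_k$ with $D_k<\eps_k^2$ and $\|m_k(0)-m^0_{\eps_k}\|<\eps_k^2$ whose energy exceeds $\E_*+2\alpha$ on a subset of $(T,\infty)$ of positive measure. By monotonicity of the energy,
\begin{equation}\label{contra}
\frac1T\int_0^T\E_{D_k}(m_k)\dd t>\E_*+2\alpha .
\end{equation}
For large $k$ we have $\|a\|+\|m_k(0)\|\le R$, with $R$ independent of $T$.

\emph{Step 2: The veins bound the pressure gradient.} We apply Proposition \ref{prop:local} with $U=Q_i$, $(e,\xi)=(e_i,\xi_i)$, $Z=\Lambda\zeta e_i$ and $\delta=1/T$. For large $k$ it gives $r\le1/T$ and $G\subset Q_i$ with $|Q_i\setminus G|\le C/T$.

Let $x\in G$. All layers with $\zeta(y)=1$ follow the same trajectory $M=ue_i+s\xi_i$. By \eqref{bounds}, this trajectory satisfies the hypotheses of Lemma \ref{lem:vein}. Since $r$ belongs to a fixed finite set and $\eps_k\to0$, these layers have weight at least $\theta/2$ in the average $\av\cdot$ when $k$ is large. Hence, by \eqref{bounds} and \eqref{close},
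\[
\frac\theta2\,u(T)^2\le\av{|M(T)|^2}\le2\av{|m_k(T)|^2}+2\le CT^3 .
\]
Lemma \ref{lem:vein} and \eqref{seed} now give
\[
\int_0^T\tau^2\dd t\le\kappa T+C\log T .
\]
Define $\bar p:=\frac1T\int_0^Tp_k\dd t$, so that $\|\nabla\bar p\|^2\le C_S$. For $x\in G$ we obtain
\[
e_i\cdot(\nabla\bar p)_r(x)=\frac1T\int_0^T\tau\dd t\le\kappa+C\sqrt{\frac{\log T}T}.
\]
The integral of $|(\nabla\bar p)_r|$ over $Q_i\setminus G$ is at most $CT^{-1/2}$. Also
\[
\Big|\int_{Q_i}\big(\nabla\bar p-(\nabla\bar p)_r\big)\Big|\le\|1_{Q_i}-\varphi_r*1_{Q_i}\|\,\|\nabla\bar p\|\le C\sqrt r\le CT^{-1/2}.
\]
We multiply by $\sigma_i$ and sum over $i$ to find
\begin{equation}\label{subcrit}
\int_\Omega\big(\sigma\cdot\nabla\bar p-\kappa|\sigma|\big)\le C\sqrt{\frac{\log T}T}.
\end{equation}

\emph{Step 3: The energy is almost optimal.} We combine \eqref{energy}, \eqref{pbound} and \eqref{L2} with $\chi=1$. For $\gamma=1$ this gives the identity
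\[
\E_D(m)=\int_\Omega\Big(Sp-\frac{|\nabla p|^2}2\Big)-\frac14\frac{\mathrm d}{\mathrm dt}\|m\|^2 .
\]
For $1/2\le\gamma<1$ it gives
\[
\E_D(m)\le\frac12\int_\Omega Sp+D^2\|\nabla m\|^2+\int_\Omega|m|^{2\gamma}\le\frac32\int_\Omega Sp-\frac12\frac{\mathrm d}{\mathrm dt}\|m\|^2 .
\]
We average over $(0,T)$, using Jensen's inequality in the first case. Lemma \ref{lem:dual} with $P=\bar p$ and \eqref{subcrit} then show that in both cases
\[
\frac1T\int_0^T\E_{D_k}(m_k)\dd t\le\E_*+\frac32\alpha+C\sqrt{\frac{\log T}T}+\frac{R^2}T .
\]
Since $C$ and $R$ do not depend on $T$, we may choose $T$ at the outset so that the last two terms add up to less than $\alpha/2$. This contradicts \eqref{contra}.
\end{proof}

\section{The limit $D\to0$ for $\gamma\ge1/2$}\label{S5}
The energy gives no bound on the spatial derivatives of $m$ that is uniform in $D$. Proposition \ref{prop:local} provides the missing compactness, for all initial data.

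\begin{theorem}\label{thm:limit}
Let $\gamma\ge1/2$, $T\ge1$ and $D_k\to0$. Let $m_k$ be weak solutions such that $m_k(0)\to m^0$ in $L^2(\Omega)^2$ and $\E_{D_k}(m_k(0))$ is bounded. Then, along a subsequence,
\[
m_k\to m\quad\text{in }C([0,T];L^q(\Omega)^2)\text{ for all }q<2,
\]
where $m\in H^1(0,T;L^2(\Omega)^2)$ and $m(0)=m^0$. The Young measure $(\nu_t)$ generated by the maps $t\mapsto p_k(t)$, with values in $H_0^1(\Omega)$ endowed with the weak topology, has the following properties.
\begin{itemize}
\item Almost everywhere in $(0,T)\times\Omega$,
\begin{equation}\label{lim1}
\partial_tm+\partial\psi(m)\ni\int(m\cdot\nabla P)\nabla P\dd\nu_t(P).
\end{equation}
\item For almost every $t$ and $\nu_t$-almost every $P$, there is a vector measure $j^s$, singular with respect to Lebesgue measure, such that
\begin{equation}\label{lim2}
-\nabla\cdot\big[(I+m\otimes m)\nabla P+j^s\big]=S .
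\end{equation}
If $\gamma>1$, then $j^s=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:local} with $U=\Omega$, $a=m^0$, $Z=0$ and $\eps_k=\sqrt{D_k}$. Then $M$ and $g$ depend only on time.

\emph{Step 1: Compactness.} By \eqref{enineq}, $\partial_tm_k$ is bounded in $L^2((0,T)\times\Omega)$. By \eqref{close}, $\av{|m_k-\av{m_k}|^2}\le\delta$ for $x\in G$ and all $t\le T$. We integrate in $x$, using the $L^2$-bound on $m_k$ outside $G$, and find for large $k$
\[
\sup_{t\le T}\|m_k-\varphi_r*\varphi_r*m_k\|_{L^1(\Omega)}\le\sup_{t\le T}\int_{\R^2}\av{|m_k-\av{m_k}|}\dd x\le C\big(\delta+T^2/K\big)^{1/2}.
\]
Here $C$ does not depend on $K$ or $\delta$. Since $r$ ranges over a finite set, the mollified functions are precompact in $C([0,T];L^1)$. As $K$ and $\delta$ are arbitrary, so is the sequence $m_k$. Interpolation gives the stated convergence.

Let $h_k\in\partial\psi(m_k)$ be the relaxation term. By \eqref{enineq} it is bounded in $L^{2\gamma/(2\gamma-1)}$, which means $L^\infty$ for $\gamma=1/2$. A subsequence converges weakly to some $h$, and $h\in\partial\psi(m)$ because $m_k\to m$ almost everywhere along a further subsequence.

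The pairs $(p_k(t),j_k(t))$ lie in the product of a ball of $H_0^1$ and a ball of measures on $\overline\Omega$. This product is compact and metrizable in the weak-$*$ topology. Let $\tilde\nu_t$ be the Young measure of these pairs, with first marginal $\nu_t$. Almost every pair $(P,\mu)$ satisfies $-\nabla\cdot\mu=S$ in $\Omega$. For $\gamma>1$ it also satisfies $\mu\in L^{2\gamma/(\gamma+1)}$.

\emph{Step 2: The limit at a fixed radius.} Fix $K$ and $\delta$, and pass to a subsequence along which $r$ is constant. Write $G_k$ for the sets from Proposition \ref{prop:local}. For $x\in G_k$, \eqref{close} allows us to replace $m_k$, $\nabla p_k$, $w_k$ in the averages, and also the averages $\av{m_k}$, $\av{\nabla p_k}$, by $M$, $g$, $\bar w$. By the Cauchy--Schwarz inequality,
\[
\int_0^T\Big|\av{F_k}-\big(\av{m_k}\cdot\av{\nabla p_k}\big)\av{\nabla p_k}\Big|+\Big|\av{j_k}-\big(I+\av{m_k}\otimes\av{m_k}\big)\av{\nabla p_k}\Big|\dd t\le C_*\sqrt\delta ,
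\]
where $C_*$ is independent of $\delta$. By \eqref{eq2}, $\av{F_k}=\partial_t\av{m_k}+\av{h_k}+o(1)$ as $k\to\infty$.

Let $G_\infty:=\limsup_kG_k$, so that $|\Omega\setminus G_\infty|\le C_0T^2/K+\delta$. The values $\nabla P_r(x)$ and $\mu_r(x)$ depend continuously on $(P,\mu)$, and $(m_k)_r\to m_r$ uniformly. By weak lower semicontinuity, every $x\in G_\infty$ satisfies
\begin{gather*}
\int_0^T\Big|\partial_tm_r+h_r-\int(m_r\cdot\nabla P_r)\nabla P_r\dd\nu_t\Big|\dd t\le C_*\sqrt\delta,\\
\int_0^T\!\int\big|\mu_r-(I+m_r\otimes m_r)\nabla P_r\big|\dd\tilde\nu_t\dd t\le C_*\sqrt\delta .
\end{gather*}

\emph{Step 3: Removal of the mollification.} Let $\delta\to0$, so that $r\to0$. The functions $m_r$, $\partial_tm_r$, $h_r$ and $\int\nabla P_r\otimes\nabla P_r\dd\nu_t$ converge in $L^1((0,T)\times\Omega)$. For each pair $(P,\mu)$, $\nabla P_r\to\nabla P$ almost everywhere, and $\mu_r$ converges almost everywhere to the density of the absolutely continuous part of $\mu$.

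We truncate both integrands at $1$ and integrate over $x\in\Omega$. The limits of the two integrals are at most $C_0T^3/K$. Since $K$ is arbitrary, they vanish. This proves \eqref{lim1}, and it proves \eqref{lim2} with $j^s$ the singular part of $\mu$.
\end{proof}

\begin{remark}
If $\gamma>1$ and $m(t)$ is bounded, then \eqref{lim2} has exactly one solution. In that case $\nu_t$ is a Dirac mass, and \eqref{lim1}--\eqref{lim2} is the system \eqref{eq1}--\eqref{eq2} with $D=0$. We do not know whether $\nu_t$ is always a Dirac mass. For $\gamma\le1$, the measure $j^s$ represents flux through veins of zero width. Whether it can be nonzero at a finite time also remains open.
\end{remark}

\end{document}
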